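\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\delbar}{\bar\partial}
\newcommand{\id}{\mathrm{Id}}

\title{An Explicit Breakdown of Foliations\\ by $J$--Holomorphic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Hind and von Bergmann that,
  in dimension greater than 4, a foliation by $J$--holomorphic spheres
  can be destroyed by a regular deformation of the tame almost complex
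  structure. The deformation and the intersecting spheres are given by
  formulas. Every sphere in the relevant class is regular at every
  time, so no generic perturbation is needed.
\end{abstract}

\section{Introduction}

Many applications of Gromov's pseudoholomorphic curves \cite{gromov}
to symplectic $4$--manifolds rest on the fact that certain families of
spheres form a foliation, whichever tame almost complex structure is
used. This is how one studies symplectic forms and symplectomorphisms
on $S^2\times S^2$, for instance. The basic statement is the
following, see \cite{gromov} and \cite{mcduff}.

\begin{theorem}\label{thm:4d}
  Suppose that a closed symplectic $4$--manifold contains an embedded
  symplectic sphere of self-intersection zero, whose class $A$ has the
  least positive area among all integral classes. Then for every tame
  $J$ the $J$--holomorphic spheres in the class $A$ are the leaves of
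  a foliation.
\end{theorem}

Hind and von Bergmann \cite{HvB} showed that this fails in every
higher dimension. Our purpose is to prove their result by a direct
computation.

We fix some notation. Let $(M,\omega_M)$ be a connected symplectic
manifold of dimension $2n\ge4$, not necessarily compact, with a base
point $0$. Let $\sigma_0$ be an area form on
$S^2=\setC\cup\{\infty\}$ which is positive for the standard complex
structure $j$, and set
\[
  (X,\omega)=(S^2\times M,\sigma_0\oplus\omega_M),\qquad
  C_0=S^2\times\{0\},\qquad A=[C_0].
\]
A family $J_t$, $0\le t\le1$, of tame almost complex structures on $X$
has the universal moduli space
\[
  \M=\{(f,t)\mid f:S^2\to X\text{ is $J_t$--holomorphic},\ [f]=A\},
\]
whose fiber over $t$ is denoted by $\M_t$. A sphere $f$ is {\em
  regular} if the linearized Cauchy--Riemann operator $D_f$ is
surjective. If this holds for all $(f,t)\in\M$, then the family $J_t$
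is regular, $\M$ is a manifold with boundary, and $\M\to[0,1]$ is a
submersion. We write $G$ for the group of M\"obius transformations.

\begin{definition}[\cite{HvB}]\label{def:foliated}
  The $J_t$--holomorphic spheres in the class $A$ {\em foliate} $X$ if
  the evaluation map $\M_t\times_GS^2\to X$ takes some component of
  its domain homeomorphically onto $X$.
\end{definition}

The next statement contains Theorem 1.3 of \cite{HvB}, together with
the refinements listed after it there. Part (i) is stronger than the
regularity of the family that is asserted in \cite{HvB}.

\begin{theorem}\label{thm:main}
  There is a smooth family $J_t$, $0\le t\le1$, of $\omega$--tame
  almost complex structures on $X$ with the following properties.
  \begin{enumerate}[(i)]
  \item For every $t$, all $J_t$--holomorphic spheres in the class $A$
    are regular, and $C_0$ is one of them.
  \item $J_0$ is a product. The space $\M_0$ is connected, and its
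    curves are the leaves $S^2\times\{p\}$ of the product foliation.
  \item The component $\N$ of $\M$ containing $\M_0$ contains a smooth
    two parameter family of distinct $J_1$--holomorphic spheres $C_r$,
    indexed by small $r\in\setC$ and including $C_0$, all of which
    meet $C_0$.
  \end{enumerate}
  In particular the curves of $\N$ form a foliation at $t=0$ and are
  not disjoint at $t=1$.
\end{theorem}

Behind the theorem is the difference between regularity and
Donaldson's notion of superregularity \cite{donaldson}. A real--linear
Cauchy--Riemann operator is {\em superregular} if its kernel contains
a global frame. The plan of \cite{HvB}, which we keep, is to find a
path of operators on the normal bundle of $C_0$ along which
superregularity is lost, and to realize it by almost complex
structures near $C_0$. In \cite{HvB} the path is obtained in three
steps. Hirsch's immersion theorem produces a superregular operator
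with cokernel, an inductive perturbation with a parameter removes the
cokernel, and a Neumann series controls the new kernel. After cutting
off, a generic perturbation makes the family regular.

Here the path is linear and its kernel is written down in one line.
Its zero order term takes values in the tautological line bundle, and
this alone forces regularity, even after cutting off. The tools are
standard. The passage from an equation to an almost complex structure
is Gromov's graph construction \cite{gromov}, used in the same way in
\cite{HvB}, and the reduction of surjectivity to line bundles follows
the idea of Lemma 3.3.2 in \cite{MS}. The example is a real--linear
variant of the classical jump from $\mathcal O\oplus\mathcal O$ to
$\mathcal O(1)\oplus\mathcal O(-1)$, see Remark \ref{rmk:jump}. The
paper \cite{HvB} also has a positive result for K\"ahler manifolds
with a curvature bound, which we do not revisit.

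Theorem \ref{thm:main} is proved in Section \ref{sec:breakdown}.
Section \ref{sec:stability} adds two complements which the proof does
not use: no other component of $\M_1$ foliates $X$, and the
intersections survive small perturbations of the family.

\section{Breakdown of Foliations}
\label{sec:breakdown}

We quote one result, the automatic transversality theorem for line
bundles. See \cite{HLS}, or Theorem C.1.10(iii) in \cite{MS}.

\begin{theorem}\label{thm:line}
  Every real--linear Cauchy--Riemann operator on a complex line bundle
  of degree at least $-1$ over $S^2$ is surjective.
\end{theorem}

\subsection{Regular Operators with Explicit Kernel}

For $z\in\setC$ and $w\in\setC^n$ put
\[
  \tau(z)=(1,z,0,\dots,0)\in\setC^n,\qquad \ell_z(w)=w_2-zw_1,
\]
so that $\ell_z(\tau(z))=0$. This is where we need $n\ge2$. The lines
$L_z=\setC\,\tau(z)$ extend over $\infty$ to the tautological bundle
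$L$, a holomorphic subbundle of $S^2\times\setC^n$ of degree $-1$.

Choose a smooth compactly supported function $g:\setC\to\setC$ with
$g(z)=-\bar z$ for $|z|\le2$, and define
\[
  \beta(w)=g_{\bar z\bar z}\;\overline{\ell_z(w)}\;\tau(z)\,d\bar z .
\]
This is a $(0,1)$--form on $S^2$ with values in $L$. It is zero near
$\infty$ and depends real--linearly on $w\in\setC^n$.

\begin{lemma}\label{lem:solutions}
  For $t\in[0,1]$ and $v\in\setC^n$ the smooth map
  $u_{t,v}:S^2\to\setC^n$,
  \[
    u_{t,v}(z)=v+t\left(g_{\bar z}\,\overline{\ell_z(v)}
      +g\,\bar v_1\right)\tau(z),
  \]
  solves $\delbar u=t\beta(u)$. It satisfies $u_{t,v}(\infty)=v$ and
  \begin{equation}\label{eq:disc}
    u_{t,v}(z)=v-t\,\bar v_2\,\tau(z)\qquad\text{for }|z|\le2 .
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\overline{\ell_z(v)}=\bar v_2-\bar z\bar v_1$, so the
  $\bar z$--derivative of the bracket is $g_{\bar z\bar
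    z}\,\overline{\ell_z(v)}$. As $\tau$ is holomorphic, $\delbar
  u_{t,v}=t\beta(v)$. This equals $t\beta(u_{t,v})$ because $\ell_z$
  vanishes on $\tau(z)$. For the last two claims substitute $g=0$ and
  $g=-\bar z$.
\end{proof}

\begin{lemma}\label{lem:onto}
  Let $D=\delbar+Y$ be a real--linear Cauchy--Riemann operator on
  $S^2\times\setC^n$ whose zero order term $Y$ takes values in
  $\Lambda^{0,1}T^*S^2\otimes L$. Then $D$ is surjective.
\end{lemma}

\begin{proof}
  Given $\eta$, apply Theorem \ref{thm:line} to each coordinate to
  find $\xi$ with $\delbar\xi=\eta$. Since $L$ is holomorphic, $D$
  restricts to a Cauchy--Riemann operator on $L$. By Theorem
  \ref{thm:line} again, there is a section $\xi'$ of $L$ with
  $D\xi'=Y\xi$. Then $D(\xi-\xi')=\eta$.
\end{proof}

\subsection{Path of Almost Complex Structures}

For $h\in TS^2$ write $|h|^2=\sigma_0(h,jh)$, and pick $K>0$ with
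$|\beta(w)h|\le K|w||h|$ for all $w$ and $h$. Let $B(R)\subset\setC^n$
be the closed ball of radius $R$. Fix $0<\epsilon<1/K$ so small that a
Darboux chart identifies a neighborhood of $0\in M$ with a
neighborhood of $B(3\epsilon)$. Choose a tame almost complex structure
$J_M$ on $M$ which equals $i$ near $B(3\epsilon)$, and a smooth function
$\chi:M\to[0,1]$ which is supported in $B(\epsilon)$ and equals $1$
near $0$. At the point $(z,w)\in X$ define
\[
  J_t(h,\xi)=\bigl(jh,\ J_M\xi-2it\,\chi(w)\,\beta(w)h\bigr),
\]
where the last term is read as zero for $w\notin B(\epsilon)$.

Since $\beta(w)jh=-i\beta(w)h$, we have $J_t^2=-\id$. Outside
$S^2\times B(\epsilon)$ the structure $J_t$ is the product
$J_0=j\oplus J_M$, and inside
\[
  \omega\bigl((h,\xi),J_t(h,\xi)\bigr)
  \ge|h|^2+|\xi|^2-2K\epsilon|h||\xi|>0
  \qquad\text{for }(h,\xi)\ne0.
\]
Hence $J_t$ is tame. For a map $u:S^2\to M$, the operator
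$\delbar_{J_t}f=\frac12(df+J_t\,df\circ j)$ applied to the graph
$f=(\id,u)$ is
\begin{equation}\label{eq:graph}
  \delbar_{J_t}(\id,u)=\bigl(0,\ \delbar_{J_M}u-t\,\chi(u)\,\beta(u)\bigr).
\end{equation}

A standard area argument keeps all the interesting curves inside the
chart.

\begin{lemma}\label{lem:confined}
  Up to reparametrization, a $J_t$--holomorphic sphere in the class
  $A$ is the graph of a map $u:S^2\to M$ which is constant or has
  image in $B(2\epsilon)$. If $t=0$ then $u$ is constant.
\end{lemma}

\begin{proof}
  The projection $X\to S^2$ is holomorphic and has degree one on the
  sphere. So after a M\"obius transformation the sphere is the graph
  of a map $u$, and $u$ is null-homologous. If $t=0$ then $u$ is
  $J_M$--holomorphic with zero area, hence constant.

  In general, let $\lambda=\frac12\sum(x_k\,dy_k-y_k\,dx_k)$, and let
  $\psi$ be a smooth nondecreasing function which is $0$ on
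  $[0,\epsilon^2]$ and $1$ on $[4\epsilon^2,\infty)$. Define a closed
  form $\omega'$ on $M$ to be $d(\psi(|w|^2)\lambda)$ in the chart and
  $\omega_M$ outside $B(2\epsilon)$. In the chart, with the real inner
  product,
  \[
    \omega'(\xi,i\xi)=\psi\,|\xi|^2
    +\psi'\left(\langle w,\xi\rangle^2+\langle iw,\xi\rangle^2\right)\ge0 .
  \]
  The form $\omega'$ vanishes on $B(\epsilon)$, and by
  \eqref{eq:graph} the map $u$ is $J_M$--holomorphic wherever it lies
  outside $B(\epsilon)$. Thus $u^*\omega'\ge0$ everywhere. Its
  integral is zero, so $u^*\omega'=0$, and therefore $du=0$ wherever
  $u$ lies outside $B(2\epsilon)$. If $u$ takes a value $p\notin
  B(2\epsilon)$, then $u^{-1}(p)$ is open and closed, and $u$ is
  constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (i) The sphere $C_0$ is holomorphic by \eqref{eq:graph}. Let
  $f=(\id,u)$ be any sphere as in Lemma \ref{lem:confined}. Because
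  $X\to S^2$ is holomorphic, $D_f$ preserves the subbundle $u^*TM$ and
  induces $\delbar$ on the quotient $TS^2$, where it is surjective by
  Theorem \ref{thm:line}. It remains to consider $D_f$ on $u^*TM$. If
  $u$ is a constant outside $B(2\epsilon)$, this is $\delbar$ on a
  trivial bundle. Otherwise $u$ lies in the chart, and differentiating
  \eqref{eq:graph} gives
  \[
    D_f\,\xi=\delbar\xi-t\,d\chi(\xi)\,\beta(u)-t\,\chi(u)\,\beta(\xi).
  \]
  The last two terms take values in $L$. In both cases Lemma
  \ref{lem:onto} gives surjectivity.

  (ii) By Lemma \ref{lem:confined} we have $\M_0=G\times M$, which is
  connected.

  (iii) Choose $\delta>0$ so that for $|v|\le\delta$ and all $t$ the
  image of $u_{t,v}$ lies in the interior of $\{\chi=1\}$. By Lemma
  \ref{lem:solutions} and \eqref{eq:graph}, the graphs of the
  $u_{t,v}$, $0\le t\le1$, then form a path in $\M$ starting in
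  $\M_0$. So they lie in $\N$. For $|r|<\delta/2$ let $C_r$ be the
  graph of $u_{1,v}$ with $v=(r,\bar r,0,\dots,0)$. These spheres are
  distinct since $u_{1,v}(\infty)=v$, and $r=0$ gives $C_0$. By
  \eqref{eq:disc},
  \[
    u_{1,v}(z)=(0,\ \bar r-rz,\ 0,\dots,0)\qquad\text{for }|z|\le2 .
  \]
  Hence for $r\ne0$ the sphere $C_r$ meets $C_0$ over $z=\bar r/r$.
\end{proof}

\begin{remark}\label{rmk:jump}
  One can also take $\beta=-\delbar P$, where $P_z$ is the orthogonal
  projection onto $L_z$. This form again has values in $L$ and
  vanishes on $L$, and the solutions are $v-tPv$. At $t=1$ the normal
  bundle of $C_0$ jumps to $\mathcal O(-1)\oplus\mathcal
  O(1)\oplus\mathcal O^{n-2}$, and the solution with $v\in L_z$
  vanishes at $z$. In that example the real determinant of $v\mapsto
  v-tP_zv$ is $(1-t)^2$. Our choice of $\beta$ makes the corresponding
  determinant change sign, which is what we use in Proposition
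  \ref{prop:stable}.
\end{remark}

\section{Absence of Foliations and Stability of the Example}
\label{sec:stability}

We keep the family $J_t$ of Section \ref{sec:breakdown}. Definition
\ref{def:foliated} allows any component of $\M_1$ to serve as a
foliation, and we first rule out all of them.

\begin{proposition}\label{prop:none}
  The $J_1$--holomorphic spheres in the class $A$ do not foliate $X$.
\end{proposition}

\begin{proof}
  Suppose that a component of $\M_1$ gives a foliation. For $w\in
  B(3\epsilon)$ write the leaf through $(0,w)$ as the graph of $u^w$.
  This map depends continuously on $w$. By Lemma \ref{lem:confined} it
  has image in $B(3\epsilon)$, and it is the constant $w$ if
  $|w|=3\epsilon$.

  Since $\delbar u^w$ has values in $L$, the functions
  $\ell_z(u^w(z))$ and $u^w_3,\dots,u^w_n$ are entire. The first grows
  at most linearly and the others are bounded. By Liouville's theorem
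  there is a unique $v(w)\in\setC^n$ such that $u^w-v(w)$ is a section
  of $L$. The map $w\mapsto v(w)$ is continuous and is the identity on
  $\partial B(3\epsilon)$, so by Brouwer's theorem it has a zero $w$.
  For this $w$ the map $u^w$ is a section of $L$. Then $\beta(u^w)=0$,
  so $u^w$ is a holomorphic section of $L$ and vanishes. Thus the
  component contains $C_0$, and with it all the $C_r$. This
  contradicts the injectivity of the evaluation map.
\end{proof}

As in \cite{HvB}, a reversal of orientation along $C_0$ makes the
example insensitive to perturbations.

\begin{proposition}\label{prop:stable}
  Let $J'_t$ be a smooth family of almost complex structures with
  $J'_0=J_0$ which is sufficiently $C^\infty$--close to the family
  $J_t$ on $S^2\times B(\epsilon)$. Then the component of its
  universal moduli space that contains $\M_0$ contains two distinct
  $J'_1$--holomorphic spheres which intersect.
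\end{proposition}

\begin{proof}
  For $|v|\le\delta$ impose on maps $f=(\phi,u):S^2\to S^2\times M$
  the conditions
  \[
    \phi(0)=0,\qquad\phi(1)=1,\qquad\phi(\infty)=\infty,\qquad u(\infty)=v .
  \]
  These conditions and the $J_t$--holomorphic curve equation cut out
  $f=(\id,u_{t,v})$ transversally. Indeed, $D_f$ is surjective, and a
  holomorphic vector field on $S^2$ is freely determined by its values
  at three points. The kernel of $D_f=\delbar-t\beta$ on $u^*TM$ has
  real dimension $2n$ by the Riemann--Roch theorem. It therefore
  consists of the $u_{t,v'}$ with $v'\in\setC^n$, and evaluation at
  $\infty$ maps it isomorphically onto $\setC^n$.

  The implicit function theorem, applied over the compact set
  $[0,1]\times B(\delta)$, now gives a smooth family of
  $J'_t$--holomorphic spheres $f'_{t,v}$ which satisfy the same
  conditions and start in $\M_0$. Moreover the map
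  $e'(z,v)=f'_{1,v}(z)$ is $C^1$--close to $e(z,v)=(z,u_{1,v}(z))$.

  By \eqref{eq:disc} the Jacobian of $e$ is $1-|z|^2$ for $|z|\le2$.
  So the Jacobian of $e'$ is positive at $z=0$ and negative at $z=2$.
  A continuous injection between connected oriented manifolds of equal
  dimension has the same local degree at all points. Hence $e'$ is not
  injective. The first component of $f'_{1,v}$ is $C^1$--close to the
  identity, so this sphere is embedded and meets $\{\infty\}\times M$
  only at $(\infty,v)$. Two points with the same image under $e'$ thus
  have different values of $v$, and they belong to distinct spheres.
\end{proof}

\begin{thebibliography}{9}

\bibitem{donaldson} S.~K. Donaldson, \emph{Holomorphic discs and the
    complex Monge--Amp\`ere equation}, J. Symplectic Geom. \textbf{1}
  (2002), 171--196.

\bibitem{gromov} M.~Gromov, \emph{Pseudo holomorphic curves in
    symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

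\bibitem{HvB} R.~Hind and J.~von Bergmann, \emph{Existence and
    stability of foliations by $J$--holomorphic spheres},
  arXiv:0811.3397 (2008).

\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C. Sikorav, \emph{On
    genericity for holomorphic curves in four-dimensional
    almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997),
  149--159.

\bibitem{mcduff} D.~McDuff, \emph{The structure of rational and ruled
    symplectic $4$--manifolds}, J. Amer. Math. Soc. \textbf{3} (1990),
  679--712.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$--holomorphic curves
    and symplectic topology}, Amer. Math. Soc. Colloq. Publ., vol.~52,
  Providence, RI, 2004.

\end{thebibliography}

\end{document}
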